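# Commutativity and association schemes of prime square order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every association scheme of prime order $p$ is commutative, and it is an open problem whether the same holds for order $p^2$. We prove that it does for a large class of imprimitive schemes. We also show that the numerical form of the problem has a negative answer: for infinitely many primes $p$ there are feasible parameters for primitive noncommutative schemes of order $p^2$. We do not know whether any scheme has these parameters.

## 1. Introduction and Theorem A

Groups of order $p$ and of order $p^2$ are abelian, and it is natural to ask how much of this survives for association schemes. Recall that a scheme on a finite set $X$ is a partition $S$ of $X\times X$ that contains the diagonal $1$, is closed under transposition $s\mapsto s^*$, and whose adjacency matrices $\sigma_s$ span an algebra. The scheme is *commutative* if this algebra is. Its *order* is $|X|$, its number of *classes* is $|S|-1$, and the row sum $n_s$ of $\sigma_s$ is the *valency* of $s$. (A general reference is [7].)

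A. Hanaki and K. Uno [5] proved that every scheme of prime order is commutative. Order $p^2$ was then taken up by Hanaki, M. Hirasaka and Uno [4], who obtained commutativity when there is a nontrivial thin closed subset. (See also the survey [3].) The general case has remained open.

A subset $T\subseteq S$ is *closed* if the union of its members is an equivalence relation, and it is *thin* if its members have valency $1$. The scheme is *imprimitive* if it has a closed subset other than $\{1\}$ and $S$. If $|X|=p^2$, such a subset divides $X$ into $p$ *fibres* of size $p$. This gives two schemes of order $p$: the one induced by $T$ on a fibre, and the quotient scheme on the set of fibres.

**Theorem A.** *Let $S$ be a scheme of order $p^2$ with a closed subset $T\ne\{1\},S$. Suppose that the scheme on a fibre has $f$ classes and that the quotient scheme has $d$ classes. If $d/\gcd(d,f)$ has at most one prime divisor, then $S$ is commutative.*

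Both $d$ and $f$ divide $p-1$. If $T$ is thin, then $f=p-1$, and so the hypothesis holds in the situation of [4]. It also holds, with no condition on the fibres, whenever $d\le5$ or $d$ is a prime power. We will deduce that if $p-1$ is a power of $2$ or twice a prime, then every imprimitive scheme of order $p^2$ is commutative.

The argument of [5] depends only on intersection numbers and multiplicities, and one might hope that such an argument would dispose of order $p^2$ entirely. Theorem B, in Section 3, shows that this is impossible, because there are noncommutative parameters of order $p^2$ that satisfy the integrality, positivity and Krein conditions. In Section 4 we show that, under a hypothesis on eigenvalues, one conspicuous feature of these examples is forced.

We stress that the problem for schemes themselves is not completely settled here. Theorem A leaves some imprimitive cases, and Theorem B constructs parameters, not schemes.

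## 2. Closed subsets

We begin with the facts that we need about characters. The algebra $\mathbb CS$ is semisimple, and its trace on $\mathbb C^X$ is $\sum m_\chi\chi$, where $\chi$ runs over the irreducible characters and the *multiplicities* $m_\chi$ are positive integers. The orthogonality relations read
$$\sum_{s\in S}\frac{\chi(\sigma_s)\overline{\psi(\sigma_s)}}{n_s}=\delta_{\chi\psi}\,\frac{|X|\,\chi(1)}{m_\chi}.$$

As in [5], we work with *orbit sums*, by which we mean sums $\Phi$ of the distinct Galois conjugates of an irreducible character $\chi$. Conjugate characters have a common multiplicity $m_\Phi$, and the numbers $\Phi(\sigma_s)$ are rational integers. Thus
$$\sum_{s\in S}\frac{\Phi(\sigma_s)^2}{n_s}=\frac{|X|\,\Phi(1)}{m_\Phi}.\tag{1}$$

We use two published theorems. The first, due to Hanaki [2], says that if $|X|$ is a power of $p$, then $\mathbb F_pS$ is a local algebra. If $x\in\mathbb ZS$ has row sum $n$, it follows that $x-n$ is nilpotent modulo $p$. Each eigenvalue of $x$ is therefore congruent to $n$ modulo every prime ideal over $p$, and in particular
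$$\Phi(\sigma_s)\equiv\Phi(1)\,n_s \pmod p.\tag{2}$$

The second is the theorem of Hanaki and Uno [5]. A scheme of prime order $p$ with $d$ classes is commutative, its $d$ nonprincipal irreducible characters are Galois conjugate, and its nontrivial valencies and multiplicities all equal $(p-1)/d$.

For the rest of this section, $S$ has order $p^2$, and $T$, $f$ and $d$ are as in Theorem A, but we make no assumption about prime divisors. Write
$$k=\frac{p-1}{d},\qquad j=\frac{d}{\gcd(d,f)},$$
and put $\sigma_U=\sum_{s\in U}\sigma_s$ for $U\subseteq S$. The set $S-T$ is a union of $d$ double cosets $c=TsT$, one for each nontrivial relation of the quotient. The matrix $\sigma_c$ is obtained from the adjacency matrix of that relation by replacing each entry with a constant $p\times p$ block.

**(2.1) Lemma.** *Let $s\in S-T$ lie in the double coset $c$. Then $a_s=n_s/k$ is an integer, and*
$$\sigma_s\sigma_T=\sigma_T\sigma_s=a_s\sigma_c.$$
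*Also, $\sum_{s\in c}a_s=p$.*

*Proof.* The $(x,y)$-entry of $\sigma_s\sigma_T$ counts the $s$-neighbours of $x$ in the fibre of $y$, and it has a constant value $a$ for $(x,y)\in s$. Each point thus has either $0$ or $a$ such neighbours in any given fibre. In particular, $a\le p$ and $a$ divides $n_s$.

Let $(F,F')$ be one of the $pk$ pairs of fibres joined by $s$. The number of pairs of $s$ in $F\times F'$ is the value of $\sigma_T\sigma_s\sigma_T$ on $s$, and so it is independent of $(F,F')$. It equals $ab$, where $b$ is the number of points of $F$ having an $s$-neighbour in $F'$. Counting all pairs in $s$, we get $pn_s=kab$.

If $b<p$, this forces $a=p$. Then $n_s=kb$ is not divisible by $a$, which is a contradiction. Thus $b=p$ and $a=n_s/k$, and we have $\sigma_s\sigma_T=a_s\sigma_c$. The other product is obtained by applying this to $s^*$ and transposing. The last assertion holds because $\sigma_c$ has row sum $pk$. ∎

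It follows that $e=\sigma_T/p$ is a central idempotent. The algebra $e\,\mathbb CS$ is spanned by $\sigma_T$ and the $\sigma_c$. It is isomorphic to the adjacency algebra of the quotient, and so it is commutative of dimension $d+1$.

We turn to the complementary summand, and write $\pi(x)=\operatorname{tr}((1-e)x)$. Then
$$\pi(1)=p(p-1),\qquad \pi(\sigma_t)=-\frac{p(p-1)}f\quad(1\ne t\in T),\qquad \pi(\sigma_s)=0\quad(s\notin T).\tag{3}$$
For $s\notin T$, define $j_s=j/\gcd(j,a_s)$.

**(2.2) Lemma.** *As $s$ runs over a double coset $c\subseteq S-T$, the integers $j_s$ are pairwise coprime, and their product is $j$.*

*Proof.* Let $s$ and $s'$ be distinct members of $c$. Then $\sigma_s\sigma_{s'}^*$ has trace zero, and Lemma 2.1 gives
$$\pi(\sigma_s\sigma_{s'}^*)=-\frac{a_sa_{s'}}{p^2}\operatorname{tr}(\sigma_c\sigma_c^*)=-\frac{p(p-1)}{d}\,a_sa_{s'}.$$
By (3), every value of $\pi$ on $\mathbb ZS$ is a multiple of $p(p-1)/f$. Hence $d$ divides $fa_sa_{s'}$, or equivalently, $j$ divides $a_sa_{s'}$.

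Let $\ell$ be a prime divisor of $j$. Since the $a_s$ sum to $p\neq\ell$, one of them is prime to $\ell$. All of the others are then divisible by the full $\ell$-part of $j$, and the result follows. ∎

We can now bound the failure of commutativity for an arbitrary imprimitive scheme of order $p^2$.

**(2.3) Theorem.** *With $\chi$ running over the irreducible characters of $S$, the integer*
$$\Delta=\sum_\chi\chi(1)\bigl(\chi(1)-1\bigr)$$
*is divisible by $f$, and*
$$\Delta\le f-d+\sum_{s\notin T}\Bigl(1-\frac1{j_s}\Bigr).$$

*Proof.* Only characters with $\chi(e)=0$ contribute to $\Delta$. In what follows, $\chi$ runs over these characters and $\Phi$ runs over their orbit sums. Counting dimensions, we have
$$\sum_\chi\chi(1)^2=|S|-(d+1)=|S-T|+f-d.\tag{4}$$

The restriction of $\Phi$ to $\mathbb CT$ is rational valued and does not contain the principal character. By the Hanaki–Uno theorem, it is a multiple of the sum of the $f$ nonprincipal characters of $T$, and that sum has the value $-1$ at each $\sigma_t$ with $t\neq1$. Thus $f$ divides $\Phi(1)$, and $\Phi(\sigma_t)=-\Phi(1)/f$. The orbit of $\chi$ contributes $\Phi(1)(\chi(1)-1)$ to $\Delta$, and so $f$ divides $\Delta$. Also,
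$$\sum_{t\in T}\frac{\Phi(\sigma_t)^2}{n_t}=\frac{p}{p-1}\,\Phi(1)^2.\tag{5}$$

For $s\notin T$, define
$$v_{\Phi s}=\frac1p\Bigl(\Phi(\sigma_s)+\frac{\Phi(1)\,n_s}{p-1}\Bigr).$$
We need three properties of these numbers. First,
$$v_{\Phi s}-\frac{\Phi(1)a_s}{d}=\frac{\Phi(\sigma_s)-\Phi(1)n_s}{p},$$
and this is an integer by (2). Since $f$ divides $\Phi(1)$ and $d$ divides $fj_sa_s$, we see that $j_sv_{\Phi s}$ is an integer. No integer exceeds its square, and therefore
$$v_{\Phi s}^2\ge v_{\Phi s}/j_s.\tag{6}$$

Next, $\sum m_\Phi\Phi=\pi$, and so (3) yields
$$\sum_\Phi m_\Phi v_{\Phi s}=n_s.\tag{7}$$

Finally, $\sum_{s\notin T}\Phi(\sigma_s)=0$ because each $\sigma_c$ lies in $e\,\mathbb CS$, and $\sum_{s\notin T}n_s=p(p-1)$. Expanding the square and using (5) and (1), we obtain
$$p^2\sum_{s\notin T}\frac{v_{\Phi s}^2}{n_s}
=\sum_{s\notin T}\frac{\Phi(\sigma_s)^2}{n_s}+\frac p{p-1}\,\Phi(1)^2
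=\frac{p^2\,\Phi(1)}{m_\Phi}.\tag{8}$$

Now apply (8), (6) and (7), in that order:
$$\sum_\chi\chi(1)=\sum_\Phi\Phi(1)=\sum_{s\notin T}\frac1{n_s}\sum_\Phi m_\Phi v_{\Phi s}^2\ \ge\ \sum_{s\notin T}\frac1{j_s}.$$
Subtracting this from (4) completes the proof. ∎

*Proof of Theorem A.* Since $j$ has at most one prime divisor, Lemma 2.2 shows that in each of the $d$ double cosets, one of the $j_s$ equals $j$ and the rest equal $1$. By Theorem 2.3,
$$0\le\Delta\le f-d+d\Bigl(1-\frac1j\Bigr)=f-\gcd(d,f)<f.$$
As $f$ divides $\Delta$, we have $\Delta=0$, and every irreducible character is linear. ∎

**(2.4) Corollary.** *If $p-1$ is a power of $2$ or twice a prime, then every imprimitive scheme of order $p^2$ is commutative.*

*Proof.* Theorem A applies unless $d=p-1$, in which case the quotient is a group of order $p$. This case yields to a standard argument from Clifford theory (compare [3]).

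The algebra $B=(1-e)\mathbb QS$ is graded by that group. Its identity component $K=(1-e)\mathbb QT$ is a field of degree $f<p$ over $\mathbb Q$. If $B\ne K$, choose $x\neq0$ in some other component. Then $xx^*$ is a nonzero element of $K$, so $x$ is invertible and $B=\sum_iKx^i$. Since $x^p\in K$, conjugation by $x$ is an automorphism of $K$ of order dividing $p$. It must be trivial, and so $B$ is commutative. ∎

## 3. Parameters

By a *parameter system* of order $n$ we mean a $\mathbb Q$-algebra $A$ with an involution $*$ and a finite basis $\{\sigma_i\}$ that contains $\sigma_0=1$ and is permuted by $*$, subject to the following conditions.

1. The structure constants are nonnegative integers.
2. The coefficient of $1$ in $\sigma_i\sigma_j^*$ is $\delta_{ij}n_i$, where the $n_i$ are positive and have sum $n$, and $\sigma_i\mapsto n_i$ defines an algebra homomorphism.
3. The linear function $\gamma$ with $\gamma(1)=n$ and $\gamma(\sigma_i)=0$ for $i\ne0$ is a character of $\mathbb C\otimes A$.

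In the language of [1], this is a standard integral table algebra with integral multiplicities. It is *primitive* if the only subsets of the basis that span subalgebras are $\{1\}$ and the whole basis.

Every scheme determines a parameter system, and such a system has a further property. Extend $*$ conjugate-linearly to $\mathbb C\otimes A$, and call the elements $xx^*$ *positive*. The *Krein condition* requires the positive elements to be closed under the bilinear product defined by $\sigma_i\circ\sigma_j=\delta_{ij}\sigma_i$. It holds for schemes by Schur's theorem on entrywise products.

Primitive noncommutative parameter systems are scarce among small orders. The enumeration in dimension $6$ by A. Herman, M. Muzychuk and B. Xu [6] contains just four of order at most $150$, and their orders are $81$, $96$, $96$ and $120$. Nevertheless, they occur for infinitely many prime square orders.

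**Theorem B.** *Let $C$ be either the matrix algebra $M_2(\mathbb Q)$ or the group algebra $\mathbb QG$ of a nontrivial finite group of square order. Then for a set of primes $p$ of positive density, there is a primitive parameter system of order $p^2$ that satisfies the Krein condition and whose algebra is $\mathbb Q\oplus\mathbb Q\oplus C$.*

Taking $G=H\times H$, we see that there is no restriction at all on the degree of an irreducible character of such a system.

Write $r=\dim C$. We first need a regular simplex in $C$.

**(3.1) Lemma.** *There exist an involution $*$ of $C$, a linear function $t:C\to\mathbb Q$ such that $t(1)=1$ and $rt$ is a character, and elements $z_1,\dots,z_r$ permuted by $*$, such that*
$$\sum_iz_i=0,\qquad t(z_i)=0,\qquad t(z_iz_j^*)=r\delta_{ij}-1.$$

*Proof.* For $C=M_2(\mathbb Q)$, let $t$ be half the trace and put
$$P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}0&2\\1&0\end{pmatrix}.$$
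Then $P^2=1$, $Q^2=2$ and $PQ=-QP$, and there is an involution fixing $P$ and $Q$. With respect to the form $t(xy^*)$, the elements $1,P,Q,PQ$ are orthogonal, of squared lengths $1,1,2,2$. The four elements $P\pm Q$ and $-P\pm PQ$ are as required.

For $C=\mathbb QG$, write $r=g^2$. Let $*$ invert the group elements, let $t$ be the coefficient of the identity, and let $\Sigma$ be the sum of the nonidentity elements. Take $\Sigma$ together with the $r-1$ elements
$$gx-\frac{\Sigma}{g-1}\qquad(1\ne x\in G).$$
The required equations follow from $t(x\Sigma)=1$ and $t(\Sigma^2)=g^2-1$. ∎

The Gram matrix of $1,z_1,\dots,z_r$ is positive semidefinite of rank $r$. These elements therefore span $C$, and the form $t(xy^*)$ is positive definite. In particular, $\mathbb C\otimes C$ is a $C^*$-algebra.

*Proof of Theorem B.* Express the products $z_iz_j$ in terms of $1$ and the $z_l$, and fix an integer $h\ge2$ that clears all denominators. Put $w_i=1+hz_i$. Then $\mathbb Z+\sum\mathbb Zw_i$ is a ring and $\sum w_i=r$, so there are integers $e_{ij}^l$ with
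$$r\,w_iw_j=\sum_le_{ij}^l\,w_l.\tag{9}$$
Write $b=h^2-1$ and $c=r^2h^2$, and note that
$$t(w_i)=1,\qquad t(w_iw_j^*)=rh^2\delta_{ij}-b.$$

Now let $u\equiv1\pmod r$ be a large positive integer, and define
$$q=(c^2-1)u-c,\qquad L=(c^2-1)u^2-2cu+1,\qquad k=rbcL,\qquad\lambda=-rbu.$$
Then $q^2-1=(c^2-1)L$. We will construct a system of order $q^2$ for every sufficiently large such $u$. This suffices by Dirichlet's theorem, because $q$ runs through an arithmetic progression with difference $r(c^2-1)$, and we have $q\equiv-1\pmod r$ and $q\equiv-c\pmod{c^2-1}$.

In $A=\mathbb Q\oplus\mathbb Q\oplus C$, put $J=(q^2,0,0)$ and
$$\sigma_0=1,\qquad\sigma_i=(k,\ \lambda,\ \lambda+qrw_i)\quad(1\le i\le r),\qquad\sigma_\infty=J-1-\sum_{i=1}^r\sigma_i.$$
These $r+2$ elements are permuted by $*$. Their first coordinates are
$$n_0=1,\qquad n_i=k,\qquad n_\infty=q^2-1-rk=(r^2c-1)L,$$
which are positive integers with sum $q^2$. Define
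$$\gamma(\alpha,\beta,x)=\alpha+(c^2-h^2)L\,\beta+bL\,t(x).$$
Since $L\equiv1-u^2\equiv0\pmod r$, this is a character, and its degree is $1+(c^2-1)L=q^2$.

We check orthogonality next. For $1\le i,j\le r$, we have
$$\gamma(\sigma_i)=k+\lambda(q^2-1)+qrbL=rbL\bigl(c-(c^2-1)u+q\bigr)=0$$
and
$$\begin{aligned}
\gamma(\sigma_i\sigma_j^*)&=k^2+\lambda^2(q^2-1)+2\lambda qrbL+q^2r^2bL\,(rh^2\delta_{ij}-b)\\
&=q^2k\,\delta_{ij}+r^2b^2L\,\bigl(c^2L+(c^2-1)u^2-2uq-q^2\bigr).
\end{aligned}$$
As $c^2L-q^2=L-1$, the last bracket equals $2u\bigl((c^2-1)u-c-q\bigr)=0$. Since $\gamma(Jx)$ is $q^2$ times the first coordinate of $x$, it follows that
$$\gamma(\sigma_i\sigma_j^*)=q^2n_i\,\delta_{ij}$$
for all subscripts, including $0$ and $\infty$. Thus the $\sigma_i$ form a basis, and the coefficient of $\sigma_l$ in an element $x$ is
$$x_l=\frac{\gamma(x\sigma_l^*)}{q^2n_l}.\tag{10}$$
This establishes conditions 2 and 3.

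For integrality, let $\Lambda$ be the $\mathbb Z$-span of the basis. It is also spanned by $1$, $J$ and the elements $\rho_i=\sigma_i-\lambda$ for $1\le i\le r$. Since $J\Lambda\subseteq\mathbb ZJ$, it is enough to show that $\rho_i\rho_j\in\Lambda$. By (9),
$$\rho_i\rho_j-q\sum_le_{ij}^l\,\rho_l=(\xi,0,0)$$
for some $\xi$. Apply $\gamma$ to this equation. We have $\gamma(\rho_l)=-\lambda q^2$, while $\gamma(\rho_i\rho_j)$ is either $\lambda^2q^2$ or $(\lambda^2+k)q^2$. Hence $\xi$ is an integer multiple of $q^2$, and the right side lies in $\mathbb ZJ$, as required.

Now let $u$ grow, with $C$ and $h$ fixed. For $i\ne0$, the ratio $n_i/(q^2-1)$ is a positive constant, and the last two coordinates of $\sigma_i$ have norm $O(q)$. By (10), if $i,j,l\ne0$, then the coefficient of $\sigma_l$ in $\sigma_i\sigma_j$ is
$$\frac{n_in_jn_l+O(q^5)}{q^2n_l}=\frac{n_in_j}{q^2}+O(q),$$
and this is positive for large $u$. The remaining structure constants are $0$, $1$ or $n_i$. This proves condition 1, and it also proves primitivity.

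It remains to check the Krein condition. A positive element is the sum of a nonnegative multiple of $J$ and a positive element with first coordinate zero, and $J$ is the identity for $\circ$. We may therefore consider nonzero positive elements $x$ and $y$ with first coordinate zero, scaled so that $x_0=y_0=1$.

The function $z\mapsto\gamma(xz)/q^2$ is a state that depends only on the last two coordinates of $z$. By (10), we have $x_l=O(1/q)$ for $l\ne0$, uniformly in $x$, and similarly for $y$. The last two coordinates of the self-adjoint element
$$x\circ y=1+\sum_{l\ne0}x_ly_l\,\sigma_l$$
are thus $1+O(1/q)$, and they are positive for large $u$. Its first coordinate is $\sum n_lx_ly_l=\gamma(x\bar y^{\,*})/q^2$, where $\bar y=\sum\overline{y_l}\,\sigma_l$. This is nonnegative because $x$ and $\bar y$ are both positive. ∎

For example, if $C=M_2(\mathbb Q)$, then the products $z_iz_j$ are integer combinations of $1$ and the $z_l$, and we can take $h=2$. Here $q=4095u-64$ and $L=(q^2-1)/4095$, and the character table is as follows.

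| $1$ | $\sigma_1,\dots,\sigma_4$ | $\sigma_\infty$ | Multiplicity |
|:-:|:-:|:-:|:-:|
| $1$ | $768L$ | $1023L$ | $1$ |
| $1$ | $-12u$ | $48u-1$ | $4092L$ |
| $2$ | $8q-24u$ | $96u-32q-2$ | $3L/2$ |

## 4. Eigenvalues

In the table above, a single linear character accounts for nearly all of the degree of $\gamma$. Also, the eigenvalues of the elements $\sigma_i$ and $\sigma_i+\sigma_i^*$ in our construction lie in a number field that does not depend on $u$, and large primes are unramified in that field. For a noncommutative scheme, the second of these features forces a form of the first.

**Theorem C.** *Let $S$ be a scheme of order $p^2$, and assume that the eigenvalues of all of the matrices $\sigma_s$ and $\sigma_s+\sigma_{s^*}$ lie in a number field in which $p$ is unramified. Then at least one of the following holds.*

*(a) There is a sign $\epsilon$ such that every $s\neq1$ is symmetric, the number $e_s=n_s/(p-\epsilon)$ is an integer, and the nonprincipal eigenvalues of $\sigma_s$ are $-\epsilon e_s$ and $\epsilon(p-e_s)$. In particular, $S$ is commutative.*

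*(b) Some nonprincipal rational linear character has multiplicity at least $(p^2-1)/2$.*

In case (a), the relations are strongly regular graphs, all of Latin square type or all of negative Latin square type.

*Proof.* Write $N=p^2-1$. Let $V$ be the orthogonal complement of the all-ones vector, and let $\tau$ be $1/N$ times the trace on $V$. For $s\ne1$, put $\nu_s=n_s/N$, so that $\sum\nu_s=1$. Then
$$\tau(\sigma_s)=-\nu_s,\qquad\tau(\sigma_s\sigma_s^*)-\tau(\sigma_s)^2=p^2\nu_s(1-\nu_s).$$

Choose integers $\lambda_s=\lambda_{s^*}\equiv n_s\pmod p$ so that the elements $Y_s=(\sigma_s-\lambda_s)/p$ satisfy $|\tau(Y_s)|\le1/2$. Writing $\theta_s=\tau(Y_s)$, we have
$$\tau(Y_sY_s^*)=\nu_s(1-\nu_s)+\theta_s^2.\tag{11}$$
Since $p$ is unramified, the consequence of Hanaki's theorem noted before (2) shows that the eigenvalues of $Y_s$ and of $Y_s+Y_s^*$ are algebraic integers.

Let $y$ run over the nonzero eigenvalues of $Y_s$ on $V$, counted with multiplicity. Their product is a nonzero rational integer, so their number is at most $\sum|y|^2$, by the inequality of arithmetic and geometric means. The Cauchy–Schwarz inequality and Schur's inequality for eigenvalues now give
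$$N|\theta_s|\le\sum|y|\le\sum|y|^2\le N\,\tau(Y_sY_s^*).\tag{12}$$
Together with (11), this yields $|\theta_s|(1-|\theta_s|)\le\nu_s(1-\nu_s)$. Since $|\theta_s|\le1/2$, we conclude that
$$|\theta_s|\le\nu_s,\qquad\tau(Y_sY_s^*)\le\nu_s.\tag{13}$$

On $V$ we have $\sum_{s\neq1}\sigma_s=-1$, and $\sum\lambda_s\equiv-1\pmod p$. Thus $\sum Y_s$ acts on $V$ as an integer $\epsilon=\sum\theta_s$, and $|\epsilon|\le1$ by (13).

Suppose that $\epsilon=\pm1$. Then $\theta_s=\epsilon\nu_s$ for every $s$, and equality holds throughout (12). Hence $Y_s$ is normal on $V$, and its nonzero eigenvalues all equal $\epsilon$. It follows that $s$ is symmetric. Also
$$\lambda_s=-\nu_s-p\theta_s=-\epsilon n_s/(p-\epsilon),$$
and (a) holds.

Now suppose that $\epsilon=0$. Let $\Phi$ be the orbit sum of a nonprincipal character $\chi$, and work in a $*$-representation affording $\Phi$. We claim that unless every $Y_s$ acts as zero,
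$$\sum_s\Phi(Y_sY_s^*)\ge2\,\Phi(1).\tag{14}$$

If $\chi$ is linear, then at least two of the algebraic integers $\chi(Y_s)$ are nonzero, since their sum is zero. Each of these contributes at least $\Phi(1)$, by the inequality of the means.

If $\chi$ is nonlinear, then the image of $\mathbb CS$ has dimension $\chi(1)\Phi(1)\ge2\Phi(1)$. It is spanned by $1$ and the $Y_s$, and the latter sum to zero, so at least $2\Phi(1)$ of them act nontrivially. The characteristic polynomials of $Y_s$, $Y_s^*$ and $Y_s+Y_s^*$ have integer coefficients. Comparing the second elementary symmetric functions of their eigenvalues, we see that $\Phi(Y_sY_s^*)$ is an integer, and it is positive when $Y_s$ acts nontrivially. This proves (14).

By (13), we have $\sum_\Phi m_\Phi\sum_s\Phi(Y_sY_s^*)\le N$. The characters to which (14) applies therefore account for at most half of the dimension of $V$. On the rest of $V$, each $\sigma_s$ acts as the scalar $\lambda_s$, and (b) holds. ∎

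We close with a remark on existence. In the systems of Theorem B, the elements $1$, $\sigma_\infty$ and $J$ span a subalgebra. A scheme with these parameters would thus contain a strongly regular graph on $p^2$ vertices whose two nonprincipal eigenvalues differ by $r^2p$, whereas in case (a) of Theorem C they differ by $p$. We know of no such graph. A proof that all schemes of order $p^2$ are commutative would have to exclude these systems by some means other than integrality, positivity and the Krein condition.

## References

[1] H. I. Blau, Table algebras, *European J. Combin.* **30** (2009), 1426–1455.

[2] A. Hanaki, Locality of a modular adjacency algebra of an association scheme of prime power order, *Arch. Math.* **79** (2002), 167–170.

[3] A. Hanaki, Representations of finite association schemes, *European J. Combin.* **30** (2009), 1477–1496.

[4] A. Hanaki, M. Hirasaka and K. Uno, Commutativity of association schemes of prime square order having non-trivial thin closed subsets, *J. Algebraic Combin.* **27** (2008), 307–316.

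[5] A. Hanaki and K. Uno, Algebraic structure of association schemes of prime order, *J. Algebraic Combin.* **23** (2006), 189–195.

[6] A. Herman, M. Muzychuk and B. Xu, Noncommutative reality-based algebras of rank 6, arXiv:1608.08463.

[7] P.-H. Zieschang, *Theory of Association Schemes*, Springer, Berlin, 2005.
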